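# Spanning Tree Congestion: Tight Hardness on Planar Graphs and a Polynomial Algorithm for Congestion Four

Claude

*Autonomous unpublished manuscript*

## Abstract

Lampis et al. proved that Spanning Tree Congestion (STC) is W[1]-hard parameterized by treewidth. This was recently sharpened to XALP-completeness for treewidth and XNLP-completeness for pathwidth. We prove that these hardness results hold already on planar graphs, as does W[1]-hardness for feedback vertex number plus pathwidth. We also obtain lower bounds for planar graphs that are tight under the Exponential Time Hypothesis (ETH). In contrast, STC is fixed-parameter tractable by tree-depth on planar graphs, and by treewidth plus maximum degree on all graphs. Finally, we decide in polynomial time whether an arbitrary graph has spanning tree congestion at most 4, which was the last open fixed threshold.

## 1. Introduction

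For a vertex set $S$, let $\delta(S)$ be the set of edges with exactly one end in $S$, and let $d(S)=|\delta(S)|$. For an edge $e$ of a spanning tree $T$, the *fundamental cut* $C_T(e)$ consists of the graph edges joining the two components of $T-e$. Its size, or its total weight in a weighted graph, is the *congestion* of $e$. The congestion of $T$ is the maximum over its edges, and $\mathrm{stc}(G)$ is the minimum over all spanning trees. The problem STC asks whether $\mathrm{stc}(G)\le K$.

### Previous results

**Structural parameters.** The main theorem of Lampis, Mitsou, Nemery, Otachi, Vasilakis and Vaz [1] says that STC is W[1]-hard parameterized by the vertex-deletion distance to a disjoint union of graphs from almost any class. In particular, it is W[1]-hard by tree-depth plus feedback vertex number. They also give a $(K+\mathrm{tw})^{O(\mathrm{tw})}n^{O(1)}$-time algorithm.

The strongest subsequent result for width parameters is [2, Theorem 4.6]: STC is XNLP-complete by pathwidth and XALP-complete by treewidth. Both reductions encode bin packing with a root adjacent to all bins, and neither is planar.

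On planar graphs, STC is NP-hard and is polynomial for fixed $K$ [3]. It is polynomial on outerplanar graphs [4]. It is NP-hard on subcubic graphs [6] and on proper interval graphs [7].

**Fixed thresholds.** STC is polynomial for $K\le3$ [3] and NP-complete for each $K\ge5$ [5]. It is polynomial on $K$-edge-connected graphs [6]. The case $K=4$ is listed as open in [1, 5].

### New results

A *lobster* is a tree whose vertices are all within distance two of some path. Lobsters have pathwidth at most 2.

**Theorem 1.** On simple unweighted **planar** graphs, STC is

- (a) W[1]-hard parameterized by the vertex-deletion distance $t$ to a disjoint union of lobsters, hence by feedback vertex number plus pathwidth;
- (b) XNLP-hard parameterized by pathwidth, and XALP-hard parameterized by outerplanarity, hence by treewidth;
- (c) not solvable in time $f(\mathrm{pw})\,n^{o(\mathrm{pw})}$ or $f(t)\,n^{o(\sqrt t)}$ for any computable $f$, unless ETH fails.

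Part (b) matches the membership results of [2]. Both exponents in (c) are optimal. Indeed, the algorithm of [1] runs in time $n^{O(\mathrm{tw})}$, and a planar graph with feedback vertex number at most $t$ has treewidth $O(\sqrt t)$ by the planar grid-minor theorem [14].

The next theorem shows that Theorem 1 extends neither to tree-depth nor to bounded degree, unless FPT = W[1]. In particular, lobsters cannot be replaced by stars, as they can in general graphs.

**Theorem 2.**

- (a) On planar graphs, STC is fixed-parameter tractable by tree-depth.
- (b) On all graphs of maximum degree $\Delta$, STC is solvable in time $(\Delta\cdot\mathrm{tw})^{O(\mathrm{tw})}n^{O(1)}$.

Part (b) answers a question in [1]. It is a short combination of their algorithm with an argument of Kolman [10].

**Theorem 3.** Whether an arbitrary graph satisfies $\mathrm{stc}(G)\le4$ can be decided in polynomial time.

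Thus STC with fixed $K$ is polynomial for $K\le4$ and NP-complete for $K\ge5$.

## 2. Hardness on planar graphs

We use the following fact from [3], also stated in [1].

**Unweighting.** Replacing each edge of positive integer weight $w$ by $w$ internally disjoint unweighted paths does not change the spanning tree congestion.

### 2.1 An intermediate problem

An instance of **Load Splitting** consists of:

- a connected loopless plane multigraph $H$ with at least one edge;
- an integer capacity $c(u)$ for every vertex $u$;
- for every edge $e=uv$, an integer $w_e$ and a nonempty list of *splits*, each a pair $(x_{u,e},x_{v,e})$ of nonnegative integers with sum $w_e$.

All numbers are in unary. The question is whether one split per edge can be chosen so that $\sum_{e\ni u}x_{u,e}\le c(u)$ for all $u$. If $\sum_u c(u)=\sum_e w_e$, every solution meets all capacities with equality.

We start from three known results. In Binary CSP, each vertex of a graph must receive a value in $\{0,\dots,N-1\}$, and each edge has a list of allowed pairs of values.

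- **(H1)** Binary CSP on the $k\times k$ grid is W[1]-hard in $k$ and has no $f(k)N^{o(k)}$ algorithm under ETH. It contains Grid Tiling; see [9, Theorem 14.28].
- **(H2)** Binary CSP on $k\times m$ grids is XNLP-hard in $k$ [8].
- **(H3)** All-or-Nothing Flow with unary capacities is XALP-hard in $k$ on $k$-outerplanar plane networks [8]. This problem asks for a flow of a given value in which every arc is empty or saturated.

**From flows.** We may assume that the network is connected. Let $H$ be its underlying multigraph. An arc $e=(u,v)$ of capacity $w_e$ gets the splits $(w_e,0)$ and $(0,w_e)$, meaning empty and saturated respectively. Let $c(u)$ be the total capacity of the arcs leaving $u$, minus the required net outflow of $u$. Then $\sum c(u)=\sum w_e$, and equality at $u$ is exactly the flow equation at $u$.

**From grids.** Consider Binary CSP on a $k\times m$ grid $\Gamma$, with $k,m,N\ge2$ and all lists nonempty. Colour the vertices by $\chi\colon V(\Gamma)\to\{0,1,2,3\}$ according to the parities of their coordinates.

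Let $H$ be the dual of $\Gamma$, and set $w_e=2N^4$ and $c(u)=N^4\deg_H(u)$. Thus $\sum c(u)=\sum w_e$. Traverse the boundary of every face of $\Gamma$ with the face on the right. Suppose face $u$ traverses a grid edge from $y$ to $z$, and $v$ is the face on its other side. For each allowed pair $(a,b)$ of values of $(y,z)$, give the dual edge $e$ the split

$$x_{u,e}=N^4+aN^{\chi(y)}-bN^{\chi(z)},\qquad x_{v,e}=N^4+bN^{\chi(z)}-aN^{\chi(y)}.$$

A satisfying assignment meets every capacity, because the sum around each face telescopes.

Conversely, take a solution of Load Splitting, and fix for each edge an allowed pair producing its split. At a bounded face of $\Gamma$, each corner $y$ receives a value $a_y$ from the edge leaving it and a value $a'_y$ from the edge entering it. Equality at this face says

$$\sum_y a_yN^{\chi(y)}=\sum_y a'_yN^{\chi(y)}.$$

The four corners have distinct colours, so $a_y=a'_y$ for each of them. The bounded faces at a grid vertex link all its incident edges. Hence the chosen pairs form a satisfying assignment.

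### 2.2 From Load Splitting to planar STC

The construction forces a fixed tree, the backbone, into every solution. In the plane, the backbone has to cross the connections between gadgets. We pass a number across a backbone edge by letting the gadgets on its two sides share its congestion budget. Their loads on this edge are amplified, so that interference from other gadgets does not matter.

Forcing edges by large weights is as in [1, 3]. The spokes below are a form of the double-weighted edges of Luu and Chrobak [5].

**Frame.** The graph $F$ has a vertex for every vertex and every face of $H$, and two vertices $p_e,q_e$ for every edge $e$. Let $e=uv$ have the faces $f,f'$, possibly equal, on its two sides. Add the path $f\,p_e\,q_e\,f'$, and join both $u$ and $v$ to both $p_e$ and $q_e$. Write $g_e=p_eq_e$.

Drawing $g_e$ across the original position of $e$ shows that $F$ is planar and that each triangle $up_eq_e$ bounds a face.

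**Backbone.** The graph $F-V(H)$ is a subdivision of the dual of $H$, so it is connected. Choose a spanning tree of it that contains the matching $\{g_e\}$. Attach each $u\in V(H)$ as a leaf, using an edge $g_u$ of $F$. Call the resulting tree $R$.

For an incidence $i=(u,e)$, name the ends of $g_e$ as $a_i$ and $b_i$, with $a_i$ closer to $u$ in $R$. Let $P_i$ be the path from $u$ to $a_i$ in $R$. The path from $u$ to $b_i$ is then $P_i+g_e$. In particular, $u$ and $b_i$ are not adjacent in $R$.

**Rails and spokes.** Put $M=2+2\sum_e w_e$. For $i=(u,e)$, let $\xi_0<\dots<\xi_\ell$ be the values of $x_{u,e}$ occurring in the list of $e$. Add a path

$$u=z_0,\ z_1,\ \dots,\ z_\ell,\ z_{\ell+1}=b_i$$

with new internal vertices and edges of weight 1. This is the *rail* of $i$.

A *spoke* from $z$ to $s$ consists of a new vertex $y$, an edge $zy$ of weight 1, and an edge $ys$ of weight $K-1$. The threshold $K$ is fixed below. For $1\le j\le\ell$, put $\sigma_j=\xi_j-\xi_{j-1}$ and add

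- $(M+1)\sigma_j$ spokes from $z_j$ to $a_i$;
- $(M-1)\sigma_j$ spokes from $z_j$ to $u$.

Let $G$ consist of $R$, the rails and the spokes. Draw the rail of $i$ inside the face $ua_ib_i$ of $F$. Draw its spokes to $a_i$ on the side containing $a_i$, and its spokes to $u$ on the other side. This shows that $G\cup F$ is planar.

**Canonical trees.** A spanning tree is *canonical* if it consists of $R$, the edge $ys$ of every spoke, and all but one edge of every rail. Omitting $z_jz_{j+1}$ from rail $i$ *selects* the value $x_i=\xi_j$. The vertices $z_1,\dots,z_j$ then hang from $u$, and the other internal vertices hang from $b_i$.

All non-tree edges of a canonical tree have weight 1. For $g\in R$, let $\lambda(g)$ count the non-tree edges whose tree path uses $g$. The omitted edge of rail $i$ always uses the backbone edges $P_i+g_e$. The backbone edges used by a spoke from $z$ are as follows.

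| | spoke to $a_i$ | spoke to $u$ |
|---|---|---|
| $z$ hangs from $b_i$ | $g_e$ | $P_i+g_e$ |
| $z$ hangs from $u$ | $P_i$ | none |

Raising $x_i$ from $\xi_{j-1}$ to $\xi_j$ moves $z_j$ from $b_i$ to $u$. This raises $\lambda$ by $2\sigma_j$ on $P_i$ and lowers it by $2M\sigma_j$ on $g_e$. Therefore

$$\lambda(g)=\beta(g)+2\sum_{i:\ g\in P_i}x_i-2M\sum_{i=(u,e):\ g=g_e}x_i, \tag{1}$$

where the integer $\beta(g)$ depends neither on the selected values nor on $K$. It can be computed from any one canonical tree.

**Weights.** Let $W$ be the number of rail edges plus the number of spokes. Define

$$\kappa(g_u)=\beta(g_u)+2c(u),\qquad \kappa(g_e)=\beta(g_e)-2Mw_e+2M-1,$$

and $\kappa(g)=W$ for all other $g\in R$. Set $K=W+2\max_g|\kappa(g)|+4$, and give each $g\in R$ the weight $K-\kappa(g)$. This weight exceeds $K/2\ge2$. All numbers are polynomially bounded.

### 2.3 Correctness

**Lemma 4.** Every spanning tree $T$ of $G$ with congestion at most $K$ is canonical.

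*Proof.* Let $G_0$ consist of $R$ and the rails. A cut of $G_0$ separating an internal rail vertex from a backbone vertex has weight at least 2. Indeed, it either contains a backbone edge, or it has the whole backbone on one side and contains two edges of that rail.

Consider a spoke $z,y,s$, and suppose $zy\in T$. Some edge of $T$ separates $\{z,y\}$ from $s$. Its fundamental cut contains $ys$ and has weight at least 2 in $G_0$. Its weight is thus at least $K+1$, a contradiction. So $y$ is a leaf attached to $s$. Deleting all these leaves gives a spanning tree of $G_0$.

No fundamental cut contains two backbone edges, since each has weight greater than $K/2$. Let $g=ss'\in R$, and let $Q$ be the path from $s$ to $s'$ in $T$. The fundamental cut of each edge of $Q$ contains $g$, and hence no other backbone edge. It therefore partitions $V(R)$ exactly as $R-g$ does.

If $Q$ had an internal vertex in $V(R)$, the first edge of $Q$ would put it on the side of $s'$, and the last edge would put it on the side of $s$. This is impossible. So $Q$ is either $g$ or a whole rail. The ends of a rail are not adjacent in $R$, hence $Q=g$.

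Thus $R\subseteq T$. Since $T$ is a spanning tree, it omits exactly one edge of each rail. ∎

**Lemma 5.** $\mathrm{stc}(G)\le K$ if and only if the Load Splitting instance has a solution.

*Proof.* By Lemma 4 it suffices to consider canonical trees. A spoke edge $ys$ has congestion exactly $K$. The fundamental cut of a rail edge contains only edges of weight 1, so its weight is at most $W\le K$.

A backbone edge $g$ has congestion at most $K$ exactly when $\lambda(g)\le\kappa(g)$. This is automatic except at the edges $g_u$ and $g_e$.

Since $u$ is a leaf of $R$, the edge $g_u$ lies on $P_i$ exactly for the incidences $i$ at $u$. By (1), its condition is

$$\sum_{e\ni u}x_{(u,e)}\le c(u). \tag{2}$$

For $e=uv$, put $\nu=2\sum_{i:\,g_e\in P_i}x_i$. The choice of $M$ gives $0\le\nu\le2M-1$. By (1), the condition at $g_e$ is

$$\nu+2M\bigl(w_e-x_{(u,e)}-x_{(v,e)}\bigr)\le2M-1,$$

which is equivalent to

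$$x_{(u,e)}+x_{(v,e)}\ge w_e. \tag{3}$$

A solution of Load Splitting satisfies (2) and (3). Conversely, suppose the selected values satisfy (2) and (3). For each $e=uv$, choose the split $(x_{(u,e)},\,w_e-x_{(u,e)})$, which is in the list of $e$. By (3), its second entry is at most $x_{(v,e)}$. So (2) shows that all capacities are respected. ∎

### 2.4 Proof of Theorem 1

Replace each edge of weight $w\ge2$ by $w$ paths of length two. This gives a simple unweighted graph $G'$ of polynomial size with $\mathrm{stc}(G')=\mathrm{stc}(G)$. The graph $G'\cup F$ is planar.

Every component of $G'-V(F)$ is a lobster, possibly a single vertex. Its neighbours lie in an edge or triangle of $F$, and so in one bag of any path decomposition of $F$. For each component, insert copies of that bag, extended by the bags of a width-2 decomposition of the lobster. This gives

$$t\le|V(F)|,\qquad \mathrm{pw}(G')\le\mathrm{pw}(F)+3.$$

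For an instance coming from a $k\times m$ grid, $|V(F)|=O(km)$. Apart from the vertex representing the outer face of the grid, $F$ divides into columns of $O(k)$ vertices, with edges only within a column or between consecutive columns. Thus $\mathrm{pw}(G')=O(k)$, and $t=O(k^2)$ when $m=k$. Now (H1) gives (a) and (c), and (H2) gives XNLP-hardness.

For an instance from (H3), $H$ is $k$-outerplanar. An incident vertex and face of $H$ are at distance two in $F$, so $F$ has radius $O(k)$. Every vertex of $G'$ is within distance three of $V(F)$. Hence the planar graph $G'\cup F$ has radius $O(k)$, and its subgraph $G'$ is $O(k)$-outerplanar. It therefore also has treewidth $O(k)$. This gives XALP-hardness.

Finally, (b) requires the reductions to use logarithmic space. They consist of local replacements, arithmetic on numbers with $O(\log n)$ bits, and the computation of faces, of $R$, and of paths in $R$. These last computations reduce to undirected connectivity, which is in logarithmic space [12]. For example, to choose the spanning tree, list the edges $g_e$ first, and keep an edge exactly when earlier edges do not connect its ends. ∎

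## 3. Replacing two-terminal pieces

Theorems 2(a) and 3 use a common reduction rule. It is formulated with a variant of the double weights of [5].

Fix $K\ge 1$. An *annotated graph* is a connected loopless multigraph in which every edge has a *weight* $\mu(e)\in\{1,\dots,K\}$ and a *tolerance* $\rho(e)\in\{0,\dots,K-1\}$. A spanning tree $T$ is *feasible* if

$$\mu\bigl(C_T(e)\setminus\{e\}\bigr)\le\rho(e)\qquad\text{for all }e\in T.$$

The graph is feasible if it has such a tree. STC is the case $\mu\equiv1$, $\rho\equiv K-1$. A graph is feasible exactly when all its blocks are.

Let $A$ be an annotated graph with distinct terminals $x,y$. Write $A+(m,j)$ for $A$ with an extra edge $xy$ of weight $m$ and tolerance $j$. When $j=0$, the extra edge belongs to no feasible tree, because $A$ is connected.

A *2-forest* of $A$ is a spanning forest with two trees, one containing $x$ and the other containing $y$. Its *weight* is the total weight of the edges of $A$ between the two trees. For a forest edge $e$, let $S_e$ be the set of vertices that deleting $e$ cuts off from the terminals. The 2-forest is *valid* if $\mu(\delta_A(S_e)\setminus\{e\})\le\rho(e)$ for each of its edges $e$.

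The *type* of $A$ is the pair $(\mu_A,\rho_A)$ defined as follows.

- $\mu_A$ is the minimum of $K$ and the weights of all valid 2-forests.
- $\rho_A$ is the largest $j\in\{1,\dots,K-1\}$ for which $A+(j,0)$ is feasible, or 0 if there is none.

A single edge $e$ has type $(\mu(e),\rho(e))$.

**Lemma 6.** Let $G=A\cup B$, where $A$ and $B$ are connected, edge-disjoint, and share exactly the two vertices $x,y$. Then $G$ is feasible if and only if $\mu_A\le\rho_B$ or $\mu_B\le\rho_A$. In particular, replacing $A$ by any graph of the same type preserves feasibility.

*Proof.* The spanning trees of $G$ are the unions of a spanning tree of one side with a 2-forest of the other. Suppose the 2-forest is in $A$ and has weight $j\ge1$. The conditions on its edges say exactly that it is valid.

The edges of $A$ add load $j$ to the $x$–$y$ path of the tree in $B$, and nothing to its other edges. If $j\ge K$, some tolerance is exceeded. If $j<K$, the conditions on the tree in $B$ are those of $B+(j,0)$. So a suitable tree in $B$ exists exactly when $j\le\rho_B$. The other case is symmetric. ∎

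**Lemma 7.** Suppose the terminal $y$ is incident with only one edge $g$ of $A$, and $\mu(g)=1$. If $\rho_A\ge1$, then $\mu_A=1$. Consequently, whatever the value of $\rho_A$, some nonempty bundle of parallel $xy$-edges of weight 1 has the same type as $A$.

*Proof.* Let $\rho_A\ge1$, and take a feasible tree of $A+(1,0)$. It contains $g$. Deleting $g$ gives a 2-forest of weight 1. The cut of each remaining edge is unchanged, except that $g$ may replace the extra edge $xy$. Both have weight 1, so the 2-forest is valid.

For the bundle, use one edge of tolerance $\rho_A$ if $\rho_A\ge1$. If $\rho_A=0$, use $\mu_A$ edges of tolerance 0. ∎

## 4. Proof of Theorem 2

**(a)** Tree-depth does not increase under taking minors, and a graph of tree-depth at most $q$ has no path on $2^q$ vertices. Chen and Yu [11] proved that every 3-connected planar graph on $n$ vertices has a cycle of length $\Omega(n^{\log_3 2})$. Hence every 3-connected minor of a planar graph of tree-depth $q$ has at most $h=2^{O(q)}$ vertices. We may assume $h\ge3$.

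Treat each block separately as an annotated graph. If it has at most $h$ vertices, use exhaustive search. Otherwise, merge parallel edges by Lemma 6. The resulting graph $G$ is 2-connected but not 3-connected.

Choose a separator $\{x,y\}$ and a component $D$ of $G-\{x,y\}$ with $|D|$ minimum. Let $A$ consist of all edges with an end in $D$. Then $A+xy$ is a minor of $G$.

We claim that $A+xy$ is a triangle or is 3-connected. Otherwise it has a separator $Z$ with $|Z|\le2$. Since $x$ and $y$ are adjacent, some component $D'$ of $(A+xy)-Z$ avoids both. Then $D'\subseteq D$, and all neighbours of $D'$ in $G$ lie in $Z$. If $D'=D$, then $Z=\{x,y\}$, which does not separate $A+xy$. So $D'$ is smaller than $D$, a contradiction.

Thus $A$ has at most $h$ vertices. Compute its type by exhaustive search, and replace it by one edge using Lemma 6. The new graph is a smaller minor of $G$, and it is 2-connected or has two vertices. Repeating this takes total time $f(q)n^{O(1)}$.

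**(b)** Let $w$ be the treewidth. We follow Kolman's recursive bisection argument [10]. There are at most $w+1$ vertices whose deletion leaves components with at most $n/2$ vertices each. Delete the at most $\Delta(w+1)$ edges incident with these vertices. Construct spanning trees of the resulting components recursively, and extend their union to a spanning tree of $G$.

Each fundamental cut consists of deleted edges and at most one fundamental cut of a component. By induction,

$$\mathrm{stc}(G)\le\Delta(w+1)\log_2n.$$

If $K$ is at least this bound, answer yes. Otherwise the algorithm of [1] runs in time $(\Delta w\log n)^{O(w)}n^{O(1)}$. The factor $(\log n)^{O(w)}$ is $w^{O(w)}$ if $\log n\le w^2$, and is $n^{o(1)}$ otherwise. ∎

## 5. Congestion four

Throughout this section $K=4$. The main step is the following.

**Proposition 8.** Feasibility is decidable in polynomial time for 3-edge-connected annotated graphs in which all weights are 1.

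We use dynamic programming over rooted subtrees, in the spirit of [6, 13]. The difficulty is an exact cover problem at vertices of large degree. We reduce that problem to maximum flow.

### 5.1 The dynamic program

Put $\mathrm{cap}(e)=\rho(e)+1\le4$, and fix a root $r$. A nonempty set $S\subseteq V\setminus\{r\}$ is *small* if $d(S)\le4$. By 3-edge-connectivity, $d(S)$ is then 3 or 4. In the first case we call $S$ a *3-set*. A small set is determined by $\delta(S)$, so there are $O(|E|^4)$ small sets, and they can be listed in polynomial time.

Let $S$ be small, and let $e\in\delta(S)$ have the end $v\in S$. Call $(S,e)$ *good* if

- $d(S)\le\mathrm{cap}(e)$, and
- $G[S]$ has a spanning tree rooted at $v$ in which every edge $f$ satisfies $d(S_f)\le\mathrm{cap}(f)$, where $S_f$ is the set of vertices below $f$.

All cuts here are measured in $G$. A *$v$-branch* is a small set $P\not\ni v$ such that $(P,f)$ is good for some edge $f$ between $v$ and $P$.

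The pair $(S,e)$ is good exactly when $d(S)\le\mathrm{cap}(e)$ and $S\setminus\{v\}$ can be partitioned into $v$-branches. Likewise, $G$ is feasible exactly when $V\setminus\{r\}$ can be partitioned into $r$-branches. We process small sets in order of size. Proposition 8 then reduces to the following task.

> Given $v$, a set $U\subseteq V\setminus\{r,v\}$, and all good pairs $(P,f)$ with $P\subseteq U$, decide whether $U$ can be partitioned into $v$-branches.

Fix $v$ and $U$. In §§5.2–5.4, all vertex sets are subsets of $U$, and "branch" means $v$-branch. Every nonempty subset of $U$ has $d\ge3$.

### 5.2 Cells

Let $e(X,Y)$ count the edges between disjoint sets $X$ and $Y$. We use the identity

$$d(X\cup Y)=d(X)+d(Y)-2e(X,Y). \tag{4}$$

In particular, $d$ is additive modulo 2 on disjoint sets. We also use the standard inequalities

$$d(A)+d(B)\ge d(A\cap B)+d(A\cup B),\qquad d(A)+d(B)\ge d(A\setminus B)+d(B\setminus A). \tag{5}$$

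A *domino* is a union of two disjoint 3-sets joined by exactly one edge. By (4), a domino has $d=4$, and any small union of two disjoint 3-sets is a domino. A small set is *solid* if it is not a domino. Every 3-set is solid.

**Lemma 9.** The union of two intersecting solid sets is solid.

*Proof.* Let $A$ and $B$ be solid and intersecting. We may assume that neither contains the other.

Suppose $d(A\cup B)\ge5$. The first inequality in (5) forces $d(A)=d(B)=4$ and $d(A\cap B)=3$. By parity, $d(A\setminus B)$ and $d(B\setminus A)$ are odd. Their sum is at most 8, so one of them equals 3. Then $A$ or $B$ is a domino, a contradiction. Hence $A\cup B$ is small.

Suppose $A\cup B$ is a domino with halves $X$ and $Y$. If $A$ meets both halves, then

$$4\ge d(A)\ge d(A\cap X)+d(A\cap Y)-2.$$

Both intersections are then 3-sets, making $A$ a domino. So $A$ lies in one half, and likewise $B$. Since they intersect, they lie in the same half. This contradicts $A\cup B=X\cup Y$. ∎

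Call the maximal solid subsets of $U$ *cells*. By Lemma 9 they are pairwise disjoint. Every small set either lies in a cell, or is a domino whose halves lie in different cells.

If a vertex of $U$ lies in no cell, it lies in no branch, and we answer no. So assume that the cells partition $U$.

### 5.3 Branches meeting two cells

**Lemma 10.** Let $X\cup Y$ be a domino with halves $X,Y$ and joining edge $e$. Let $f$ join $v$ to $X$, and suppose $(X\cup Y,f)$ is good. Then:

1. $(X,f)$ and $(Y,e)$ are good.
2. $(X\cup Y',f)$ is good for every 3-set $Y'\subseteq U\setminus X$ such that $e\in\delta(Y')$ and $(Y',e)$ is good.

*Proof.* A tree witnessing $(X\cup Y,f)$ contains $e$, and the set below $e$ is $Y$. So $(Y,e)$ is good.

Restrict this tree to $X$. Let $Z\subseteq X$ be the set below one of its edges, or let $Z=X$ for the edge $f$. If $Z$ does not contain the end of $e$, removing or replacing $Y$ does not affect that edge.

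Otherwise, its original congestion is $d(Z\cup Y)=d(Z)+1$. After removing $Y$ it is $d(Z)$. After attaching a tree witnessing $(Y',e)$ it is $d(Z\cup Y')\le d(Z)+1$, by (4). Neither operation increases it. ∎

A cell is *free* if it is a branch, and *needy* otherwise. A cell $X$ *offers* an edge $e$ if the hypothesis of Lemma 10 holds for $X$ and $e$, with some $Y$ and $f$. Such a cell is free by part 1 of the lemma.

For a needy cell $C$, let $O(C)$ consist of the edges $e\in\delta(C)$ offered by the cell at their other end. That cell is the *donor* of $e$.

A set $J\subseteq O(C)$ is *sufficient* if $C$ can be partitioned into some branches and $|J|$ further 3-sets $Y_e$, one for each $e\in J$, with $(Y_e,e)$ good. Each piece of this partition has its own edge of $\delta(C)$: either an edge to $v$ or an edge of $J$. There are therefore at most four pieces, so all sufficient sets can be found in polynomial time.

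**Lemma 11.** $U$ can be partitioned into branches if and only if one can choose a sufficient set for each needy cell so that all chosen edges have distinct donors.

*Proof.* Suppose such sets are chosen. Partition each needy cell accordingly, and unite each $Y_e$ with the donor of $e$. By Lemma 10 this union is a branch. Each unused free cell is itself a branch. This gives the required partition.

Conversely, take a partition into branches. A branch that is not contained in a cell is a domino $X\cup Y$ with its halves in different cells. Let $e$ be its joining edge. Let $f$ be an edge at $v$ with $(X\cup Y,f)$ good, and name the halves so that $f$ enters $X$.

We claim that $X$ is a whole cell. Let $C$ be the cell containing $X$. Both $e$ and $f$ leave $C$, so $e(X,C\setminus X)\le1$. If $X\ne C$, then (4) gives

$$d(C\setminus X)\le d(C)-3+2\le3.$$

This makes $C$ a domino, a contradiction. So $X$ is a free cell, and it offers $e$. Also $(Y,e)$ is good, by Lemma 10.

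Every needy cell is therefore partitioned into whole branches and halves $Y$ of this kind. The joining edges of these halves form a sufficient set. Distinct edges belong to distinct branches, so they have distinct donors. ∎

### 5.4 Reduction to maximum flow

In Lemma 11 we may restrict attention to inclusion-minimal sufficient sets. If some needy cell has none, we answer no.

**Lemma 12.** Let $C$ be a needy cell that has a sufficient set. There are disjoint sets $J_0,J_1\subseteq O(C)$ and an integer $j$ such that the minimal sufficient sets are exactly the sets consisting of $J_0$ and any $j$ edges of $J_1$.

*Proof.* The statement is clear if there is only one minimal sufficient set, or if all of them are singletons. This covers the case $|O(C)|\le2$.

Suppose $|O(C)|\ge3$. No offered edge is incident with $v$, so at most $d(C)-3$ edges join $v$ to $C$. Let $J$ be sufficient. There are three cases.

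- **$d(C)=3$.** No edge joins $v$ to $C$, so all pieces are of the form $Y_e$. By parity, $|J|$ is 1 or 3. The minimal sets are thus singletons, or $O(C)$ is the only one.

- **$d(C)=4$, and no edge joins $v$ to $C$.** Now $|J|$ is positive and even. It is not 2, because $C$ is not a domino. Hence $J=\delta(C)$.

- **$d(C)=4$, and one edge joins $v$ to $C$.** Here $|O(C)|=3$, and at most one piece is a branch. Since $C$ is needy, $J\ne\emptyset$. If $J=\{e\}$, then $C\setminus Y_e$ is a branch, and by parity it is a 3-set. This would make $C$ a domino. So $|J|\ge2$.

In the last case, if there are several minimal sets, they are two or three of the 2-element subsets of $O(C)$. For two sets $\{a,b\}$ and $\{a,c\}$, take $J_0=\{a\}$, $J_1=\{b,c\}$ and $j=1$. For three sets, take $J_0=\emptyset$, $J_1=O(C)$ and $j=2$. ∎

Build a network with a source, a sink, one node for each free cell, and two nodes $C_0,C_1$ for each needy cell $C$. Its arcs are:

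- arcs from the source to $C_0$ and $C_1$, with capacities $|J_0|$ and $j$ respectively;
- for $i\in\{0,1\}$ and each $e\in J_i$, an arc of capacity 1 from $C_i$ to the donor of $e$;
- an arc of capacity 1 from each free cell to the sink.

By Lemma 12, integral flows saturating the source arcs correspond to choices of minimal sufficient sets with distinct donors. By Lemma 11, one maximum-flow computation solves the partition task. This proves Proposition 8. ∎

### 5.5 Proof of Theorem 3

We decide feasibility for every annotated graph with $K=4$ and all weights 1. Treat each block $G$ separately. A block with at most two vertices is checked directly, and a 3-edge-connected block is handled by Proposition 8.

Otherwise, choose a set $X$ of minimum size with $d(X)=2$. Write $\delta(X)=\{xx',yy'\}$ with $x',y'\in X$. Since $G$ has no bridge, both $G[X]$ and $G-X$ are connected. By the choice of $X$, at least two vertices lie outside it. Hence 2-connectivity gives $x\ne y$. Similarly, $x'\ne y'$ if $|X|\ge2$.

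Let $A$ be $G[X]$ together with the two edges of $\delta(X)$, with terminals $x,y$. Its type is determined by at most six feasibility tests.

- Testing $A+(j,0)$ for $j=1,2,3$ gives $\rho_A$.
- If $\rho_A\ge1$, then $\mu_A=1$ by Lemma 7.
- If $\rho_A=0$, then for $j=1,2,3$, Lemma 6 shows that $\mu_A\le j$ exactly when $A+(1,j)$ is feasible. If all three tests fail, $\mu_A=4$.

If $|X|=1$, each test graph is a triangle and is checked directly.

If $|X|\ge2$, each test graph is the union of $G[X]$ and the three-edge path $x'xyy'$. Compute the type of this path directly. By Lemmas 6 and 7, we may replace the path by a nonempty bundle of $x'y'$-edges of weight 1.

The resulting graph on $X$ is 3-edge-connected. To see this, take any cut of it, and choose a side $Z$ containing at most one of $x',y'$. If $Z$ contains neither, the cut has size $d_G(Z)$. If $Z$ contains one, the bundle replaces one edge of $\delta_G(Z)$, so the cut has size at least $d_G(Z)$. The minimality of $X$ gives $d_G(Z)\ge3$. Thus Proposition 8 performs each test in polynomial time.

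Knowing the type of $A$, use Lemmas 6 and 7 to replace $A$ in $G$ by a bundle of edges of weight 1. This preserves feasibility and reduces the number of vertices. The new graph is again 2-connected or has two vertices. After at most $|V|$ rounds the block is decided.

Applying this algorithm with $\rho\equiv3$ decides whether $\mathrm{stc}(G)\le4$. ∎

## References

1. M. Lampis, V. Mitsou, E. Nemery, Y. Otachi, M. Vasilakis, D. Vaz. Parameterized spanning tree congestion. MFCS 2025; arXiv:2410.08314.
2. *Hardness proofs for XNLP and XALP using Generalized Unary Bin Packing.* arXiv:2612.16622, 2026.
3. H. L. Bodlaender, F. V. Fomin, P. A. Golovach, Y. Otachi, E. J. van Leeuwen. Parameterized complexity of the spanning tree congestion problem. *Algorithmica* 64, 2012.
4. H. L. Bodlaender, K. Kozawa, T. Matsushima, Y. Otachi. Spanning tree congestion of k-outerplanar graphs. *Discrete Mathematics* 311, 2011.
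5. H. Luu, M. Chrobak. Better hardness results for the minimum spanning tree congestion problem. *Algorithmica*; arXiv:2209.08219.
6. S. Atalig, M. Chrobak, C. Dürr, P. Kolman, H. Luu, J. Sgall, G. Zhu. Two complexity results on spanning-tree congestion problems. arXiv:2601.10881, 2026.
7. Y. Otachi. Spanning tree congestion of proper interval graphs. arXiv:2602.13756, 2026.
8. H. L. Bodlaender, K. Szilágyi. XALP-completeness of parameterized problems on planar graphs. arXiv:2402.03087.
9. M. Cygan et al. *Parameterized Algorithms.* Springer, 2015.
10. P. Kolman. Approximation of spanning tree congestion using hereditary bisection. STACS 2025; arXiv:2410.00568.
11. G. Chen, X. Yu. Long cycles in 3-connected graphs. *J. Combin. Theory Ser. B* 86, 2002.
12. O. Reingold. Undirected connectivity in log-space. *J. ACM* 55, 2008.
13. Y. Okamoto, Y. Otachi, R. Uehara, T. Uno. Hardness results and an exact exponential algorithm for the spanning tree congestion problem. *J. Graph Algorithms Appl.* 15, 2011.
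14. N. Robertson, P. Seymour, R. Thomas. Quickly excluding a planar graph. *J. Combin. Theory Ser. B* 62, 1994.
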